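\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\title{Tuza's conjecture for split graphs with a large clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C70, 05C35, 05C72}
\keywords{Tuza's conjecture, split graph, chordal graph, triangle packing, fractional packing}

\begin{document}
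\begin{abstract}
Tuza's conjecture states that the number $\tau(G)$ of edges needed to meet all triangles of a graph is at most twice the maximum number $\nu(G)$ of edge-disjoint triangles. We prove it for every split graph of sufficiently large clique number, whatever the size and the neighbourhoods of its independent part. In fact $\tau(G)\le(79/40+o(1))\nu(G)$ as the clique number tends to infinity. At most finitely many split graphs can therefore be minimal counterexamples; we do not exclude these. We also prove the conjecture for chordal graphs whose average degree is large and comparable to their maximum degree. The main proof treats triangles inside the clique fractionally and all other triangles integrally, and links the two kinds through a signed weighting of the clique.
\end{abstract}
\maketitle

\section{Introduction}

For a graph $G$, let $\nu(G)$ be the largest number of pairwise edge-disjoint triangles, and let $\tau(G)$ be the least number of edges meeting every triangle. Tuza conjectured in 1981 that $\tau(G)\le2\nu(G)$ \cite{Tuza81,Tuza90}; equality holds for $K_4$ and $K_5$. Haxell proved the inequality with $66/23$ in place of $2$ \cite{Haxell}, and this constant was lowered several times in 2026 \cite{Yi,Wang,Third}. The conjecture has remained open for chordal graphs, and even for split graphs \cite{Threshold,CG,Epi}. We prove it, with a constant below $2$, for all split graphs whose clique number exceeds an absolute constant.

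A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set, and \emph{chordal} if it has no induced cycle of length at least four. Every split graph is chordal.

\begin{theorem}\label{thm:main}
Every split graph $G$ with clique number $k$ satisfies
\begin{equation}\label{eq:main}
 \tau(G)\le\frac{79}{40}\,\nu(G)+o(k^2),
\end{equation}
where the error term depends only on $k$. In particular, there is a constant $k_0$ such that $\tau(G)\le1.98\,\nu(G)$ whenever $k\ge k_0$.
\end{theorem}

The order of $G$ plays no role in this statement. Complete graphs show that $79/40$ cannot be replaced by a constant below $3/2$.

\begin{corollary}\label{cor:finite}
For a sufficiently large constant $k_0$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every split graph with $\nu(G)\ge\binom{k_0}2$ satisfies Tuza's conjecture.
\item So does every graph obtained from a split graph of clique number $k\ge k_0$ by adding or deleting at most $k^2/700$ edges.
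\item Only finitely many split graphs can violate the conjecture while all their proper induced subgraphs satisfy it.
\end{enumerate}
\end{corollary}

Earlier results on split graphs bound the clique number from above or restrict the independent part. Botler, Fernandes and Guti\'errez proved the conjecture for graphs of treewidth at most six, and hence for chordal graphs of clique number at most seven \cite{BFG}. Bonamy et al.\ proved it for threshold graphs, in which the independent vertices have nested neighbourhoods \cite{Threshold}. Chahua and Guti\'errez treated split graphs of order $n$ and minimum degree at least $3n/5$ \cite{CG}. Split graphs whose independent vertices have few distinct neighbourhoods are considered in \cite[Section~5.7]{Epi}. Theorem~\ref{thm:main} needs none of these restrictions. It falls short of the whole split case, however: our $k_0$ is very large, and clique numbers $8\le k<k_0$ are not settled here.

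We also treat chordal graphs whose degrees are not too uneven.

\begin{theorem}\label{thm:chordal}
For every $\varepsilon>0$ there is $\Delta_0$ such that every chordal graph $G$ with $n$ vertices, maximum degree $\Delta\ge\Delta_0$ and at least $\varepsilon n\Delta$ edges satisfies
\[
 \tau(G)\le\left(2-\frac{\varepsilon^2}{100}\right)\nu(G).
\]
In particular, Tuza's conjecture holds for all sufficiently large chordal graphs with at least $\varepsilon n^2$ edges.
\end{theorem}

For general graphs, the conjecture is known under hypotheses on the number of edges \cite{Tuza90,LZ}. Without chordality, the last assertion of Theorem~\ref{thm:chordal} for any one $\varepsilon<1/4$ would be the full conjecture, since one can add a large complete bipartite component. Krivelevich's fractional inequality \cite{Kriv} and the approximation theorem of Haxell and R\"odl \cite{HR} give $\tau(G)\le2\nu(G)+o(n^2)$ for all graphs. Baron and Kahn showed that the factor $2$ is asymptotically tight on some dense graphs \cite{BK}, so a strict gain has to come from additional structure.

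Our starting point is Okechukwu's work on clique partitions of chordal graphs \cite{Oke}. There a dual solution is read as a signed edge weighting, and the triangle inequalities through one vertex show that positive weight on a star forces negative weight on the clique spanned by its leaves. A qualitative fractional-packing approximation then suffices. Lemmas~\ref{lem:star} and~\ref{lem:gap} are versions of that star argument. The new difficulty is that fractional packings of a split graph need not be approximable on the relevant scale $k^2$. We therefore keep the triangles through the independent part integral, and obtain the signed weighting from the fact that a small random change to an optimal choice of them gains almost nothing. The cover is built with K\"onig's theorem in vertex neighbourhoods, as in the work of Haxell and Kohayakawa on tripartite graphs \cite{HK}, and with a random threshold, a rounding device going back to Lov\'asz (see \cite{AHK}).

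Section~\ref{sec:systems} expresses packings and covers in terms of matchings of the clique. Section~\ref{sec:signed} proves the star inequality and constructs the weighting. Section~\ref{sec:split} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:finite}, and Section~\ref{sec:chordal} proves Theorem~\ref{thm:chordal}. We close with some open problems.

\section{Matching systems and triangle covers}\label{sec:systems}

We identify a triangle with its set of three edges. For a real function $y$ on edges and an edge set $S$, put $y(S)=\sum_{e\in S}y_e$. The positive and negative parts of a real number $a$ are $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$.

A \emph{fractional packing} assigns nonnegative weights to triangles so that the \emph{load} of each edge, the total weight of the triangles containing it, is at most one. Let $\nu^*(G)$ be the largest total weight of a fractional packing. The theorem of Haxell and R\"odl \cite{HR} (see also Yuster \cite{Yuster}) states that
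\begin{equation}\label{eq:HR}
 \nu(G)\ge\nu^*(G)-o(n^2)
\end{equation}
uniformly over all graphs with at most $n$ vertices.

Throughout Sections~\ref{sec:systems}--\ref{sec:split}, $G$ is a split graph with clique $C$ and independent set $I$. After moving at most one vertex from $I$ to $C$, we may assume that $k=|C|$ is the clique number. Write
\[
 E=E(G[C]),\qquad m=|E|=\binom k2,\qquad E_v=E(G[N(v)])\quad(v\in I),
\]
and let $\cT$ be the set of triangles inside $C$. All implied constants are independent of $I$ and of its neighbourhoods.

Every triangle of $G$ contains an edge of $E$. Also, if $C$ is labelled by residues modulo $k$, the triangles with any given label sum are edge-disjoint. Hence
\begin{equation}\label{eq:trivial}
 \frac1k\binom k3\le\nu(G)\le\tau(G)\le m.
\end{equation}

A \emph{matching system} is a family $(M_v)_{v\in I}$ in which each $M_v\subseteq E_v$ is a matching. Its \emph{size} is $\sum_v|M_v|$, its \emph{support} is $F=\bigcup_vM_v$, and the \emph{multiplicity} of an edge is the number of matchings containing it. The system \emph{lies in} $H\subseteq E$ if $F\subseteq H$. Joining each edge of $F$ to one vertex whose matching contains it produces $|F|$ edge-disjoint triangles, which use no other edges of $E$. Therefore
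\begin{equation}\label{eq:packing}
 \nu(G)\ge|F|+\nu(E\setminus F),
\end{equation}
where subsets of $E$ are regarded as graphs on $C$.

Matching systems also control covers. For an integer $A\ge1$, let $\mu_A(H)$ be the largest size of a system lying in $H$ with all multiplicities at most $A$.

\begin{lemma}\label{lem:cover}
For every $H\subseteq E$ and every integer $A\ge1$,
\[
 \tau(G)\le m-\frac{|H|}2+\left(1+\frac1A\right)\mu_A(H).
\]
\end{lemma}
\begin{proof}
Choose a bipartite subgraph $H_0\subseteq H$ with at least $|H|/2$ edges. Among systems lying in $H_0$ with multiplicities at most $A$, take one, $(M_v)$, of largest size $\mu$. Then $\mu\le\mu_A(H)$. At most $\mu/A$ edges have multiplicity $A$; remove them from $H_0$ to obtain $H_1$.

Any matching in $H_1\cap E_v$ could replace $M_v$, so it has at most $|M_v|$ edges. By K\"onig's theorem, $H_1\cap E_v$ has a vertex cover $U_v\subseteq N(v)$ with $|U_v|\le|M_v|$. Delete $E\setminus H_1$, and for each $v\in I$ delete the edges from $v$ to $U_v$. No triangle inside $C$ survives, because $H_1$ is bipartite. No triangle through $v\in I$ survives, by the choice of $U_v$. At most $m-|H|/2+\mu/A+\mu$ edges were deleted.
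\end{proof}

The following example shows why $I$ cannot be treated fractionally. Take a Steiner triple system on $C$, and for each of its $m/3$ triples add a vertex adjacent to exactly that triple. Give weight $1/2$ to every triple of the system and to every triangle meeting $I$. This is a fractional packing of weight $2m/3$. An integral packing has $j\le m/3$ triangles meeting $I$, and so has at most $j+(m-j)/3\le5m/9$ triangles. Thus $\nu^*(G)-\nu(G)$ can have the same order as $\nu(G)$.

\section{Signed weights on the clique}\label{sec:signed}

\subsection{A star inequality}

If a signed weighting of a complete graph is nonpositive on almost every triangle, then its negative mass is essentially at least twice its positive mass.

\begin{lemma}\label{lem:star}
Let $0<\beta<1$ and $k\ge1/\beta$. Suppose that $z:E\to[-1,1]$ satisfies $\sum_{t\in\cT}z(t)_+\le\beta^3k^3$. Then
\[
 \sum_{e\in E}(z_e)_+\le\frac12\sum_{e\in E}(z_e)_-+5\beta k^2.
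\]
\end{lemma}
\begin{proof}
Fix $s\in[\beta,1]$, and put
\[
 S=\{e:z_e>s\},\qquad B=\{e:z_e<\beta-2s\}.
\]
Write $d(u)$ for the degree of $u$ in $S$. For $uv\in S$, let $b(u,v)$ count the vertices $u'\ne u$ with $vu'\in S$ and $uu'\notin B$. Each such triangle $uvu'$ has weight greater than $\beta$. There are at most $\beta^2k^3$ triangles of this weight, so the sum of $b(u,v)$ over ordered pairs is at most $6\beta^2k^3$.

The star of $S$ centred at $v$ gives
\[
 d_B(u)\ge d(v)-1-b(u,v)\qquad(uv\in S).
\]
Let $X=\{u:d(u)\ge\beta k\}$. Average the last inequality over the $S$-neighbours $v$ of $u$, and sum over $u\in X$. This yields
\[
 2|B|\ge\sum_{u\in X}\ \sum_{v:\,uv\in S}\frac{d(v)}{d(u)}-k-6\beta k^2.
\]
An edge $uv\in S$ inside $X$ contributes $d(v)/d(u)+d(u)/d(v)\ge2$ to the double sum, and at most $\beta k^2$ edges of $S$ are not inside $X$. Therefore
\[
 |S|\le|B|+4\beta k^2+k/2.
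\]

Integrate over $s\in[\beta,1]$. An edge $e$ contributes at least $(z_e)_+-\beta$ to the left side, and at most $(z_e)_-/2$ to the integral of $|B|$. The total error is at most $\beta m+4\beta k^2+k/2\le5\beta k^2$.
\end{proof}

\subsection{Fractional packings with small weights}

For capacities $c\in[0,1]^E$ and $\Lambda\ge1$, define
\[
 \Psi_\Lambda(c)=\sum_{e\in E}(1-c_e)+
 \max\left\{\sum_{t\in\cT}x_t:\ 0\le x_t\le\frac\Lambda k,\quad
 \sum_{t\ni e}x_t\le c_e\ \ (e\in E)\right\}.
\]
The dual of the inner program minimizes $\langle c,w\rangle+(\Lambda/k)\sum_t(1-w(t))_+$ over $w\ge0$, and the minimum is attained with $w\le1$. Substituting $y=1-w$ gives
\begin{equation}\label{eq:dual}
\begin{gathered}
 \Psi_\Lambda(c)=\min_{y\in[0,1]^E}\bigl(m-\langle c,y\rangle+P_\Lambda(y)\bigr),\\
 \text{where}\quad P_\Lambda(y)=\frac\Lambda k\sum_{t\in\cT}(y(t)-2)_+.
\end{gathered}
\end{equation}

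Let $\Phi_\Lambda$ be the maximum of $\Psi_\Lambda(\one_{E\setminus F})$ over the supports $F$ of all matching systems. It is nondecreasing in $\Lambda$, and taking $y=0$ in \eqref{eq:dual} shows that $0\le\Phi_\Lambda\le m$. By definition, $\Psi_\Lambda(\one_{E\setminus F})\le|F|+\nu^*(E\setminus F)$. Applying \eqref{eq:HR} to the $k$-vertex graph $E\setminus F$ and using \eqref{eq:packing}, we obtain
\begin{equation}\label{eq:Phi}
 \Phi_\Lambda\le\nu(G)+o(k^2),
\end{equation}
uniformly in $\Lambda$.

The cap on the triangle weights allows us to replace a random matching system by its vector of marginal probabilities.

\begin{lemma}\label{lem:random}
Fix $\varepsilon\in(0,1)$ and $\Lambda\ge1$. Let $(M_v)_{v\in I}$ be a random matching system whose members are independent, and let $F$ be its support. If $c_e=\Pb(e\notin F)$ is at least $\varepsilon$ for every $e\in E$, then
\[
 \Psi_\Lambda(c)\le\Phi_{\Lambda/\varepsilon^3}+O_{\varepsilon,\Lambda}(k^{3/2}).
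\]
\end{lemma}
\begin{proof}
Constants in this proof may depend on $\varepsilon$ and $\Lambda$. Let $\xi_e$ be the indicator of $e\notin F$, and put $q_{ve}=\Pb(e\in M_v)$. Since $c_e=\prod_v(1-q_{ve})\ge\varepsilon$, we have
\begin{equation}\label{eq:q}
 \sum_{v\in I}q_{ve}\le\log(1/\varepsilon)\qquad(e\in E).
\end{equation}

We first show that the variables $\xi_e$ are nearly independent on most four-vertex sets. For distinct edges $e,f$, put
\[
 r(e,f)=\sum_{v\in I}\bigl(\Pb(e,f\in M_v)+q_{ve}q_{vf}\bigr).
\]
Let $D\subseteq E$. By the Bonferroni inequalities, $\Pb(M_v\cap D=\emptyset)$ and $\prod_{e\in D}(1-q_{ve})$ differ by at most
$\sum_{\{e,f\}\subseteq D}(\Pb(e,f\in M_v)+q_{ve}q_{vf})$. Both numbers lie in $[0,1]$, so multiplying over $v$ gives
\begin{equation}\label{eq:nearindep}
 \left|\Ex\prod_{e\in D}\xi_e-\prod_{e\in D}c_e\right|
 \le\sum_{\{e,f\}\subseteq D}r(e,f).
\end{equation}

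A matching has at most two edges sharing exactly one vertex with a given edge $e$, and at most $k/2$ edges in all. By \eqref{eq:q}, the sum of $r(e,f)$ is therefore $O(k^2)$ over pairs with a common vertex, and $O(k^3)$ over all pairs. For a four-element set $U\subseteq C$, let $r(U)$ be the sum of $r(e,f)$ over the pairs of edges inside $U$. A pair with a common vertex lies in at most $k$ such sets, and a disjoint pair lies in one. Thus
\begin{equation}\label{eq:rU}
 \sum_Ur(U)=O(k^3).
\end{equation}

Now let $x$ attain the maximum in the definition of $\Psi_\Lambda(c)$, and define
\[
 \widetilde x_t=x_t\prod_{e\in t}\frac{\xi_e}{c_e},\qquad
 \ell_e=\sum_{t\ni e}\widetilde x_t,\qquad
 \lambda_e=\frac1{c_e}\sum_{t\ni e}x_t.
\]
Then $\widetilde x_t\le\Lambda/(\varepsilon^3k)$ and $\lambda_e\le1$. Moreover,
\[
 \ell_e-\xi_e\lambda_e
 =\sum_{t\ni e}\frac{x_t\xi_e}{c_e}
 \left(\prod_{f\in t\setminus\{e\}}\frac{\xi_f}{c_f}-1\right).
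\]
Square this identity and sum over $e$. There are $O(k^3)$ diagonal terms, each of size $O(k^{-2})$.

An off-diagonal term comes from two distinct triangles through $e$, which span a four-element set $U$. Since $\xi_e^2=\xi_e$, this term is a multilinear polynomial in five of the indicators, with coefficients $O(k^{-2})$. Its mean would be zero if those indicators were independent. By \eqref{eq:nearindep}, its actual mean is $O(k^{-2}r(U))$. Each $U$ arises a bounded number of times, so \eqref{eq:rU} gives $\sum_e\Ex(\ell_e-\xi_e\lambda_e)^2=O(k)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:loads}
 \Ex\sum_{e\in E}|\ell_e-\xi_e\lambda_e|=O(k^{3/2}).
\end{equation}

As $\sum_e\ell_e=3\sum_t\widetilde x_t$ and $\sum_ec_e\lambda_e=3\sum_tx_t$, it follows that
\[
 \Ex\sum_t\widetilde x_t=\sum_tx_t+O(k^{3/2}).
\]
Go through the edges one at a time, decreasing triangle weights until the load of each edge $e$ is at most $\xi_e$. The total decrease is at most $\sum_e(\ell_e-\xi_e)_+$, whose mean is $O(k^{3/2})$ by \eqref{eq:loads}. Finally, $\Ex\sum_e(1-\xi_e)=\sum_e(1-c_e)$. We conclude that
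\[
 \Ex\,\Psi_{\Lambda/\varepsilon^3}(\xi)\ge\Psi_\Lambda(c)-O(k^{3/2}).
\]
Every outcome satisfies $\Psi_{\Lambda/\varepsilon^3}(\xi)\le\Phi_{\Lambda/\varepsilon^3}$.
\end{proof}

\subsection{The weighting of an optimal system}

We can now find one weighting that bounds $\nu(G)$ from below, nearly satisfies the triangle constraints, and limits all alternative matchings.

\begin{proposition}\label{prop:weights}
Fix an integer $A\ge2$. If $k$ is sufficiently large in terms of $A$, there are a partition $E=F\sqcup H$ and a vector $y\in[0,1]^E$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m-y(H)\le\nu(G)+k^2/A$;
\item $\sum_{t\in\cT}(y(t)-2)_+\le k^3/A$;
\item every matching system $(M'_v)$ lying in $H$ with multiplicities at most $A$ satisfies $\sum_vy(M'_v)\le y(F)+k^2/A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put
\[
 \varepsilon=\frac1{4A^3},\qquad
 \delta=\varepsilon^2A^2=\frac{\varepsilon}{4A},\qquad
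 \Lambda_j=A\varepsilon^{-3j}\quad(j\ge0).
\]
The numbers $\Phi_{\Lambda_j}$ are nondecreasing and lie in $[0,m]$. Hence some $\Lambda=\Lambda_j$ with $j\le1/\delta$ satisfies
\begin{equation}\label{eq:plateau}
 \Phi_{\Lambda/\varepsilon^3}\le\Phi_\Lambda+\delta k^2.
\end{equation}
Only finitely many values of $\Lambda$, determined by $A$, can occur.

Choose a system $(M_v)$ attaining $\Phi_\Lambda$, let $F$ be its support, and put $H=E\setminus F$. By discarding repeated edges, we may assume that its matchings are pairwise disjoint. Let $\mathcal A\subseteq[0,A]^E$ be the convex hull of the multiplicity vectors of the systems in (c). It contains the zero vector.

Fix $a\in\mathcal A$, and take a random system $(M'_v)$ lying in $H$ whose mean multiplicity vector is $a$. Independently for each $v\in I$, keep $M_v$ with probability $1-\varepsilon$, and otherwise replace it by a fresh sample from the distribution of $M'_v$. Let $c_e$ be the probability that $e$ is outside the new support. If $e\in F$, then $c_e=\varepsilon$. If $e\in H$, then $c_e=\prod_v(1-\varepsilon\Pb(e\in M'_v))$, and therefore
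\[
 \varepsilon\le1-\varepsilon a_e\le c_e\le1-\varepsilon a_e+\delta/2.
\]
Consequently, for every $y\in[0,1]^E$,
\[
 \langle c,y\rangle\le y(H)+\varepsilon y(F)-\varepsilon\langle a,y\rangle+\delta k^2/4.
\]

Define
\[
 L(a,y)=m-y(H)+P_\Lambda(y)+\varepsilon\bigl(\langle a,y\rangle-y(F)\bigr).
\]
Equation \eqref{eq:dual}, Lemma~\ref{lem:random} and \eqref{eq:plateau} show that, for large $k$ and all $a\in\mathcal A$,
\[
 \min_{y\in[0,1]^E}L(a,y)\le\Psi_\Lambda(c)+\delta k^2/4\le\Phi_\Lambda+2\delta k^2.
\]
The function $L$ is continuous, affine in $a$ and convex in $y$, and both domains are compact and convex. By the minimax theorem there is a single $y\in[0,1]^E$ with
\begin{equation}\label{eq:minimax}
 L(a,y)\le\Phi_\Lambda+2\delta k^2\qquad\text{for all }a\in\mathcal A.
\end{equation}

By \eqref{eq:dual} and the choice of $F$, we have
\[
 \Phi_\Lambda=\Psi_\Lambda(\one_H)\le m-y(H)+P_\Lambda(y).
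\]
Substituting this in \eqref{eq:minimax} gives $\langle a,y\rangle\le y(F)+2\delta k^2/\varepsilon$, which proves (c).

Taking $a=0$ in \eqref{eq:minimax} gives
\[
 m-y(H)+P_\Lambda(y)\le\Phi_\Lambda+\varepsilon m+2\delta k^2\le\Phi_\Lambda+\varepsilon k^2.
\]
Both $m-y(H)$ and $P_\Lambda(y)$ are nonnegative. Thus (a) follows from \eqref{eq:Phi}. Also $P_\Lambda(y)\le k^2$, which gives (b) because $\Lambda\ge A$.
\end{proof}

\section{The bound for split graphs}\label{sec:split}

We use the constants
\begin{gather*}
 R=\frac{79}{40},\qquad
 \theta_0=\frac43-\frac2R=\frac{76}{237},\\
 \kappa=\int_{\theta_0}^{2/3}\frac R\theta\,d\theta=R\log\frac{79}{38}.
\end{gather*}
They satisfy
\begin{equation}\label{eq:constants}
\begin{gathered}
 \theta_0>\frac3{10},\qquad
 R\left(\frac23-\theta_0\right)=2-\frac{2R}3<1,\\
 \kappa<1.45<\frac32(R-1).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
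Fix an integer $A\ge2$, put $\beta=A^{-1/3}$, and let $k$ be large in terms of $A$. Take $F$, $H$ and $y$ from Proposition~\ref{prop:weights}.

For $\theta\in[\theta_0,2/3]$, let $H_\theta=\{e\in H:y_e\ge\theta\}$. Part (c) of the proposition gives $\theta\mu_A(H_\theta)\le y(F)+k^2/A$. Since $y(F)\le k^2/2$ and $\theta>3/10$, Lemma~\ref{lem:cover} yields
\begin{equation}\label{eq:threshold}
 \tau(G)\le m-\frac{|H_\theta|}2+\frac{y(F)}\theta+\frac{7k^2}A.
\end{equation}
Integrate \eqref{eq:threshold} against $R\,d\theta$ on $[\theta_0,2/3]$. By \eqref{eq:constants} this measure has total mass less than one; give the remaining mass to the inequality $\tau(G)\le m$. With
\[
 \rho(u)=R\bigl(\min\{u,2/3\}-\theta_0\bigr)_+,
\]
the result is
\[
 \tau(G)\le m-\frac12\sum_{e\in H}\rho(y_e)+\kappa y(F)+\frac{7k^2}A.
\]
Subtracting $R(m-y(H))$ gives
\begin{align}
 \tau(G)-R\bigl(m-y(H)\bigr)\le{}&
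 \sum_{e\in H}\left(1-R+Ry_e-\frac{\rho(y_e)}2\right)\nonumber\\
 &+\sum_{e\in F}(1-R+\kappa y_e)+\frac{7k^2}A.\label{eq:summands}
\end{align}

Introduce the signed weights $z_e=y_e-2/3$. We claim that the summand of every edge $e$ in \eqref{eq:summands} is at most
\begin{equation}\label{eq:pointwise}
 R\left((z_e)_+-\frac12(z_e)_-\right).
\end{equation}
Suppose first that $e\in H$. If $z_e\ge0$, then $\rho(y_e)=2-2R/3$, and the summand equals $Rz_e$. If $z_e<0$, then $\rho(y_e)\ge R(y_e-\theta_0)=Ry_e+2-4R/3$, and the summand is at most $Rz_e/2$.

Suppose next that $e\in F$. By \eqref{eq:constants},
\[
 1-R+\kappa y_e\le1-R+\frac32(R-1)y_e=\frac32(R-1)z_e.
\]
This is at most \eqref{eq:pointwise} for either sign of $z_e$, because $R/2\le\frac32(R-1)\le R$. The claim follows.

Since $z(t)=y(t)-2$ for each triangle $t$, Proposition~\ref{prop:weights}(b) is the hypothesis of Lemma~\ref{lem:star}. That lemma bounds the sum of \eqref{eq:pointwise} over $E$ by $5R\beta k^2$. Together with Proposition~\ref{prop:weights}(a), this gives
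\[
 \tau(G)\le R\,\nu(G)+\left(\frac{R+7}A+\frac{5R}{A^{1/3}}\right)k^2.
\]
As $A$ is arbitrary and the required size of $k$ depends only on $A$, this proves \eqref{eq:main}. By \eqref{eq:trivial}, $\nu(G)\ge k^2/7$ for large $k$. The second assertion follows because $R<1.98$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Choose $k_0$ so that $\tau(G)\le1.98\,\nu(G)$ and $\nu(G)\ge k^2/7$ whenever $k\ge k_0$. Part (i) follows from $\nu(G)\le\binom k2$. For (ii), the original split graph has $2\nu-\tau\ge k^2/350$, and adding or deleting one edge lowers $2\nu-\tau$ by at most two.

For (iii), let $G$ be such a graph, so that $k<k_0$. Suppose that more than $m$ vertices of $I$ have the same neighbourhood, and let $v$ be one of them. A packing has at most $m$ triangles and so avoids one of these vertices. Hence $\nu(G-v)=\nu(G)$. If a minimum cover of $G-v$ contains $E_v$, it is also a cover of $G$. If it omits an edge of $E_v$, it contains an edge at each of the other vertices with this neighbourhood, so its size is at least $m\ge\tau(G)$. In both cases $\tau(G-v)\ge\tau(G)$. Thus $G-v$ also violates the conjecture, a contradiction. Therefore $|I|\le2^km$, and the order of $G$ is bounded.
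\end{proof}

\section{Chordal graphs}\label{sec:chordal}

In this section $G$ is chordal, with $n$ vertices and maximum degree $\Delta\ge1$, and $\nu^*=\nu^*(G)$. Fix a perfect elimination order \cite{FG}, so that the set $N^+(v)$ of later neighbours of each vertex $v$ is a clique.

A \emph{fractional cover} is a nonnegative edge weighting in which every triangle has weight at least one. By duality, its least total weight is the fractional packing number. Krivelevich proved that every graph $J$ satisfies
\begin{equation}\label{eq:Kriv}
 \tau(J)\le2\nu^*(J)
\end{equation}
\cite{Kriv}. The stars formed by the edges of weight zero give a strict improvement for chordal graphs.

\begin{lemma}\label{lem:gap}
If $\nu^*\ge4n$, then $\tau(G)\le2\nu^*-(\nu^*)^2/(16n\Delta)$.
\end{lemma}
\begin{proof}
Let $w$ be an optimal fractional cover; necessarily $w\le1$. Let $Z$ and $D$ be the sets of edges of weight zero and one, respectively. By complementary slackness, every edge outside $Z$ has load one in an optimal fractional packing. There are thus at most $3\nu^*$ such edges. Keeping a largest bipartite subgraph gives
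\[
 \tau(G)\le\frac{e(G)}2\le\frac{3\nu^*+|Z|}2.
\]
If $|Z|\le\nu^*/2$, then $\tau(G)\le2\nu^*-\nu^*/4$, which suffices because $\nu^*\le n\Delta$.

Suppose that $|Z|>\nu^*/2$, so that $|Z|\ge2n$. Let $a_v$ count the edges of $Z$ from $v$ to $N^+(v)$. The other ends of any two of these edges are adjacent, and the edge between them must belong to $D$. An edge lies in at most $\Delta$ triangles, so
\[
 \Delta|D|\ge\sum_v\binom{a_v}2\ge\frac{|Z|^2}{2n}-\frac{|Z|}2
 \ge\frac{|Z|^2}{4n}\ge\frac{(\nu^*)^2}{16n}.
\]
The restriction of $w$ to $G-D$ is a fractional cover of weight $\nu^*-|D|$. Applying \eqref{eq:Kriv} to $G-D$ gives
\[
 \tau(G)\le|D|+2(\nu^*-|D|)=2\nu^*-|D|.\qedhere
\]
\end{proof}

The elimination order also lets us apply \eqref{eq:HR} on the scale of $\Delta$ rather than $n$.

\begin{lemma}\label{lem:rounding}
As $\Delta\to\infty$, we have $\nu(G)\ge\nu^*-o(n\Delta)$, uniformly in $G$.
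\end{lemma}
\begin{proof}
Form a rooted tree in which the parent of $v$ is the first vertex of $N^+(v)$, or an auxiliary root if $N^+(v)$ is empty. For $p\in V(G)$ put $Q_p=\{p\}\cup N^+(p)$, and let $Q_p=\emptyset$ for the root. If $p$ is the parent of $v$, then $N^+(v)\subseteq Q_p$. By induction, if $p$ is any proper ancestor of $v$, each vertex of $N^+(v)$ lies in $Q_p$ or strictly between $v$ and $p$ in the tree.

Fix an integer $L\ge1$, and put $b=L\Delta$. While at least $b$ vertices of $G$ remain, choose a lowest node $p$ with at least $b$ remaining proper descendants. The remaining subtree at each child of $p$ has at most $b$ vertices, so some union $X$ of these subtrees satisfies $b\le|X|<2b$. Remove $X$, and put $Q(X)=Q_p$. The fewer than $b$ vertices left at the end form a last class $X$, with $Q(X)=\emptyset$.

For each class $X$, the vertices of $X$ precede those of $Q(X)$, and $N^+(v)\subseteq X\cup Q(X)$ for $v\in X$. Thus every triangle lies in $G_X=G[X\cup Q(X)]$, where $X$ is the class of its first vertex. Each $G_X$ has at most $4b$ vertices, and there are at most $n/b+1$ classes. By \eqref{eq:HR},
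\[
 \nu^*\le\sum_X\nu^*(G_X)\le\sum_X\nu(G_X)+(n/b+1)\,o(b^2).
\]
The last term is $o(n\Delta)$ for fixed $L$, since $\Delta<n$.

From a maximum packing of each $G_X$, discard the triangles using an edge inside $Q(X)$. At most $\binom{\Delta+1}2\le\Delta^2$ triangles are lost for each class other than the last. Every edge of a surviving triangle has its first endpoint in $X$, so the survivors from all classes form a packing of $G$. Hence
\[
 \sum_X\nu(G_X)\le\nu(G)+n\Delta/L.
\]
Since $L$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
For large $\Delta$ we have $e(G)\ge2n$, and the number of triangles is
\[
 \sum_v\binom{|N^+(v)|}2\ge\frac{e(G)^2}{2n}-\frac{e(G)}2\ge\frac{e(G)^2}{4n}.
\]
Giving each triangle weight $1/\Delta$ shows that $\nu^*\ge\varepsilon^2n\Delta/4$. For large $\Delta$, Lemma~\ref{lem:gap} therefore gives $\tau(G)\le(2-\varepsilon^2/64)\nu^*$, while Lemma~\ref{lem:rounding} gives $\nu(G)\ge(1-o(1))\nu^*$. This proves the first assertion. For the second, a graph with at least $\varepsilon n^2$ edges has at least $\varepsilon n\Delta$ edges and has $\Delta\ge2\varepsilon n$.
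\end{proof}

\section{Open problems}

Corollary~\ref{cor:finite} reduces Tuza's conjecture for split graphs to finitely many graphs. The range $8\le k<k_0$ appears to need another method. Our constant is only slightly below $2$, and both \eqref{eq:HR} and the choice of $\Lambda$ in \eqref{eq:plateau} require very large $k$. Some lower bound on $k$ is needed for any constant below $2$, because of $K_4$ and $K_5$.

Let $R_k$ be the maximum of $\tau(G)/\nu(G)$ over split graphs of clique number $k\ge3$. Complete graphs and Theorem~\ref{thm:main} give
\[
 \frac32\le\liminf_{k\to\infty}R_k\le\limsup_{k\to\infty}R_k\le\frac{79}{40}.
\]
Does $R_k$ converge, and is its limit $3/2$? We do not expect the upper bound to be sharp, since Lemma~\ref{lem:cover} uses a cut only to retain half of the available edges.

Theorems~\ref{thm:main} and~\ref{thm:chordal} suggest that large cliques alone should force a strict inequality in chordal graphs.

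\begin{conjecture}
There are $c>0$ and $k_1$ such that $\tau(G)\le(2-c)\nu(G)$ for every chordal graph $G$ whose maximal cliques all have order at least $k_1$.
\end{conjecture}

The argument for split graphs uses the fact that an edge from $v\in I$ to $C$ lies only in triangles through $v$ whose opposite edge is in $C$. In a general elimination order, an edge can be used both by its first endpoint and by earlier vertices, and Lemma~\ref{lem:cover} does not account for this.

\begin{thebibliography}{99}

\bibitem{AHK} R.~Aharoni, R.~Holzman and M.~Krivelevich, \emph{On a theorem of Lov\'asz on covers in $r$-partite hypergraphs}, Combinatorica \textbf{16} (1996), 149--174.

\bibitem{BK} J.~D.~Baron and J.~Kahn, \emph{Tuza's conjecture is asymptotically tight for dense graphs}, Combin. Probab. Comput. \textbf{25} (2016), 645--667.

\bibitem{Threshold} M.~Bonamy, \L.~Bo\.zyk, A.~Grzesik, M.~Hatzel, T.~Masa\v{r}\'ik, J.~Novotn\'a and K.~Okrasa, \emph{Tuza's conjecture for threshold graphs}, Discrete Math. Theor. Comput. Sci. \textbf{24} (2022), no.~1.

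\bibitem{BFG} F.~Botler, C.~G.~Fernandes and J.~Guti\'errez, \emph{On Tuza's conjecture for triangulations and graphs with small treewidth}, Discrete Math. \textbf{344} (2021), 112281.

\bibitem{CG} L.~Chahua and J.~Guti\'errez, \emph{On Tuza's conjecture in dense graphs}, Discrete Appl. Math. (2025).

\bibitem{FG} D.~R.~Fulkerson and O.~A.~Gross, \emph{Incidence matrices and interval graphs}, Pacific J. Math. \textbf{15} (1965), 835--855.

\bibitem{Haxell} P.~E.~Haxell, \emph{Packing and covering triangles in graphs}, Discrete Math. \textbf{195} (1999), 251--254.

\bibitem{HK} P.~E.~Haxell and Y.~Kohayakawa, \emph{Packing and covering triangles in tripartite graphs}, Graphs Combin. \textbf{14} (1998), 1--10.

\bibitem{HR} P.~E.~Haxell and V.~R\"odl, \emph{Integer and fractional packings in dense graphs}, Combinatorica \textbf{21} (2001), 13--38.

\bibitem{Epi} Y.~Huang et al., \emph{Epi: Towards a persistent, self-improving agent for autonomous research}, arXiv:2610.24944 (2026).

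\bibitem{Kriv} M.~Krivelevich, \emph{On a conjecture of Tuza about packing and covering of triangles}, Discrete Math. \textbf{142} (1995), 281--286.

\bibitem{LZ} Z.~Liu and Q.~Zeng, \emph{Tuza's conjecture under an edge-count condition}, arXiv:2610.15539 (2026).

\bibitem{Oke} O.~Okechukwu, \emph{Clique partitions and bounded simplicial defect}, arXiv:2609.20871 (2026).

\bibitem{Third} \emph{A third of the way from 3 to 2: An improved upper bound for Tuza's conjecture}, arXiv:2612.12882 (2026).

\bibitem{Tuza81} Zs.~Tuza, \emph{Conjecture}, in: Finite and Infinite Sets (Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai \textbf{37}, North-Holland, 1984, p.~888.

\bibitem{Tuza90} Zs.~Tuza, \emph{A conjecture on triangles of graphs}, Graphs Combin. \textbf{6} (1990), 373--380.

\bibitem{Wang} S.~Wang, \emph{A bound below 2.8 for Tuza's conjecture}, arXiv:2609.13831 (2026).

\bibitem{Yi} L.~Yi, \emph{An improved upper bound for Tuza's conjecture via 2-colorable triangle families}, arXiv:2608.23010 (2026).

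\bibitem{Yuster} R.~Yuster, \emph{Integer and fractional packing of families of graphs}, Random Structures Algorithms \textbf{26} (2005), 110--118.

\end{thebibliography}
\end{document}
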